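# Two-Sided Certificates and Error Reduction in Communication with an Equality Oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conversion of certificates into communication protocols is studied for total Boolean functions when the two parties have an Equality oracle. Without the oracle, the theorem of Aho, Ullman and Yannakakis turns certificates for both values of a function into a deterministic protocol of polynomially related cost. We show that with the oracle, a conversion exists at constant cost even for fractional certificates. If monochromatic rectangles fractionally cover a Boolean matrix and every row and column meets total weight at most $K$, then $2^{O(K^2\log K)}$ Equality queries compute the matrix, whatever its size. From this we prove the conjecture of Harms and Riazanov that an oracle can be simulated with no loss from error reduction only if it reduces to a constant number of Equality queries. At polylogarithmic cost, no conversion exists. We construct a total $n$-bit function whose ones have $O(\log n)$-bit certificates checked by one Equality query, whose zeros have ordinary $O(\log n)$-bit certificates, and whose randomized communication complexity is $\Omega(n^{1/10})$. Hence $\mathsf P^{\rm EQ}\ne\mathsf{NP}^{\rm EQ}\cap\mathsf{coNP}^{\rm EQ}$ for total functions.

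***Index Terms*—** Communication complexity, Equality oracle, error reduction, nondeterminism, amortized complexity, information complexity.

## I. Introduction

### A. Error Reduction and Certificates

Consider two parties who compute a function by making $q$ adaptive calls to a subroutine. Each call can be carried out with a constant number of bits and a constant error probability. The standard way to make the whole computation reliable is to repeat each call $O(\log q)$ times.

When the subroutine is Equality, this repetition is unnecessary. The parties can walk on the protocol tree, recheck all earlier positive answers with a single hash, and move back toward the root when the check fails. The walk drifts toward the correct leaf, and $O(q+\log(1/\delta))$ bits give error $\delta$ [1]–[3]. Harms and Riazanov [3] call this property *better boosting*. They proved that the 1-Hamming Distance oracle lacks it. They conjectured that a constant-cost oracle has it if and only if the oracle is computable with a constant number of Equality queries.

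We show that better boosting supplies error-free certificates for both the ones and the zeros of the oracle. The conjecture thus leads to a more basic question: do two-sided certificates yield a deterministic protocol? Without an oracle they do, and $\mathsf P=\mathsf{NP}\cap\mathsf{coNP}$ for total functions [4]. To our knowledge, it has been open whether this identity holds with an Equality oracle.

### B. Local Covers and Hidden Matches

Our approach to the conjecture is based on *local covers*. These are fractional covers by monochromatic rectangles in which each row and each column meets little weight, although the total weight may be arbitrarily large. We show that bounded amortized complexity gives a local cover, and that a local cover gives a deterministic Equality protocol of bounded cost. In each round of the protocol, the parties either confirm a guess of the answer or agree on a correction to the rule that produced the guess.

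We then show that no such conversion is efficient at polylogarithmic cost. In our counterexample, each party holds a list of points, and the task is to decide whether the lists match at some index. A parity argument guarantees a short certificate that excludes all indices but at most one. Yet a protocol that detects the match must nearly locate that index, which is hard even with randomness.

### C. Related Work

The power of Equality oracles has been studied in [5]–[8], and a survey can be found in [9]. Pitassi, Shirley and Shraibman [7] developed the nondeterministic model. The function of Chattopadhyay, Mande and Sherif [10] has short unambiguous Equality certificates for its ones and large randomized complexity. Its lower bound, however, comes from the corruption method, which also excludes short certificates for its zeros. That method cannot give a two-sided separation.

The closest structural result is due to Beke, Goh, Hatami, Jaffe and Naylor [11], building on Goh and Hatami [12]. They proved that Boolean matrices of bounded factorization norm have bounded Equality complexity. We use their technique of averaging over a subfamily on which every test is nearly constant. Their induction then subtracts the average, which requires almost integer entries. A local cover gives entries that vary over an interval, so we replace the subtraction by a charging argument that uses nonnegativity.

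Our analysis of amortized protocols uses the conditioning of Bar-Yossef et al. [13] and the first-error argument of Molinaro, Woodruff and Yaroslavtsev [14]. The passage from low information to rectangles is in the spirit of [15]. The separation uses the gap-$\ell_\infty$ lower bound of [13] and the symmetrization of Göös and Pitassi [16] for Tseitin formulas. Storing the answer at an address that is hard to compute is the cheat-sheet idea of [17], recently used for other separations of total functions in [18], [19].

## II. Problem Formulation

Alice holds $x\in X$, Bob holds $y\in Y$, and they wish to compute $M(x,y)$. All matrices are finite and total, and logarithms are to base 2.

Let $\mathcal P$ be a family of Boolean matrices. A $\mathcal P$-protocol is a decision tree with queries of the form $P(\alpha(x),\beta(y))$, where $P\in\mathcal P$ and $\alpha,\beta$ are arbitrary maps. For a matrix $G$ with values in any set, $\mathsf D^{\mathcal P}(G)$ is the least depth of such a tree computing $G$. We write $\mathsf D^{\rm EQ}$ when $\mathcal P$ consists of the identity matrices. One Equality query suffices to send a bit.

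For Boolean $M$, let $\mathsf N(M)$ be the usual nondeterministic complexity. Let $\mathsf N^{\rm EQ}(M)$ be the least $s+t$ such that $M$ is the OR of $2^s$ matrices with $\mathsf D^{\rm EQ}\le t$. Complexity classes refer to cost polylogarithmic in the input length.

Let $\mathsf R_\delta$ denote public-coin complexity with error $\delta$, and put $\mathsf R=\mathsf R_{1/4}$. It is proved in [3] that every matrix $G$ satisfies
$$\mathsf R_\delta(G)=O\big(\mathsf D^{\rm EQ}(G)+\log(1/\delta)\big).\tag{1}$$
Let $M^q$ be the task of solving $q$ instances of $M$, where an error on any instance is a failure. The amortized complexity of $M$ is
$$\mathsf A(M)=\liminf_{q\to\infty}\mathsf R(M^q)/q .$$

**Definition 1** ([3]). The family $\mathcal P$ has *better boosting* if $\mathsf R_\delta(G)=O(\mathsf D^{\mathcal P}(G)+\log(1/\delta))$ for all $G$ and $\delta$, with a constant depending only on $\mathcal P$.

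**Definition 2.** A *local cover* of $M$ assigns a weight $w(R)\ge0$ to each nonempty monochromatic rectangle $R$, so that the rectangles containing any given entry have total weight at least 1. The *load* of a weighting is the largest total weight of the rectangles meeting a single row or a single column. The least load of a local cover is denoted by $\kappa(M)$.

Local covers relax two-sided Equality certificates:
$$\kappa(M)\le 8^{\mathsf N^{\rm EQ}(M)}+8^{\mathsf N^{\rm EQ}(\neg M)}.\tag{2}$$
To see this, consider an accepting leaf at depth at most $t$. For each inequality $\alpha(x)\ne\beta(y)$ on its path, choose an independent random two-coloring $\chi$ and require $\chi(\alpha(x))=0$ and $\chi(\beta(y))=1$. The equalities on the path then define rectangles that share no rows or columns. Each entry of the leaf lies in one of them with probability at least $4^{-t}$. Weighting each rectangle by $4^t$ times its probability covers the leaf with load at most $4^t$. Summing over at most $2^{s+t}$ leaves for each of $M$ and $\neg M$ gives (2).

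## III. A Protocol from Local Covers

Fix a local cover $w$ of load at most $K$, where $K\ge2$ is an integer. For real functions on the rectangles of positive weight, put
$$\langle f,g\rangle=\sum_R w(R)f(R)g(R).$$
Let $b_y$ be the indicator of the rectangles meeting column $y$. Let $\phi_x$ equal $+1$ on the 1-rectangles meeting row $x$, $-1$ on the 0-rectangles meeting row $x$, and 0 elsewhere. Then $\|\phi_x\|^2\le K$, $\|b_y\|^2\le K$, and
$$\langle\phi_x,b_y\rangle\in\begin{cases}[1,K],&M(x,y)=1,\\ [-K,-1],&M(x,y)=0.\end{cases}\tag{3}$$

The protocol has two components. The first is the perceptron update [20], whose guarantee follows by expanding the square.

**Lemma 1.** If $\|g\|^2\le K$ and $\langle g,v-c\rangle\ge\gamma>0$, then $\|v-c-(\gamma/K)g\|^2\le\|v-c\|^2-\gamma^2/K$.

The second lets the parties agree on an update without transmitting it.

**Lemma 2.** Let $X'\subseteq X$ and $\sigma\in\{0,1\}$. One can assign to each $x\in X'$ and each $y\in Y$ a list of at most $L=2^{O(K^2\log K)}$ probability distributions on $X'$ with the following properties.

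1. If $M(x,y)=\sigma$, the lists of $x$ and $y$ have a common member.
2. Every $\nu$ in the list of $y$ satisfies $\Pr_{x'\sim\nu}[M(x',y)=\sigma]\ge1-\frac1{4K}$.

*Proof:* See Appendix A. ∎

Such lists are fixed in advance for every $(X',\sigma)$. The parties keep identical copies of a vector $c$, initially 0, and repeat the following round.

1. Alice announces a guess $e$, equal to 1 if $\langle\phi_x,c\rangle>0$ and to 0 otherwise. Let $X'$ be the set of all rows that give this guess under $c$.
2. The parties take their lists for $(X',1-e)$ and compare them entry by entry, using $L^2$ Equality queries. Short lists are padded with symbols that never match.
3. If there is no common member, they output $e$.
4. Otherwise both know the first common member $\nu$. They put $g=(-1)^e\,\mathbb E_{x'\sim\nu}\phi_{x'}$ and replace $c$ by $c+g/(2K)$.

Each party computes its copy of $c$ from its own input and the earlier answers, so this is a valid Equality protocol.

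## IV. Performance Analysis

### A. Number of Queries

**Theorem 1.** Every Boolean matrix $M$ with $\kappa(M)\le K$, where $K\ge2$, satisfies
$$\mathsf D^{\rm EQ}(M)\le 2^{O(K^2\log K)}.$$

*Proof:* We may assume that $K$ is an integer. By property 1 of Lemma 2, any output of the protocol is correct.

Consider a round that ends with an update. By the definition of $X'$, we have $\langle g,c\rangle\le0$. Property 2 and (3) give
$$\langle g,b_y\rangle\ge1-\frac1{4K}-\frac K{4K}\ge\frac12 .$$
Also $\|g\|^2\le K$ by convexity. By Lemma 1, the update decreases $\|b_y-c\|^2$ by at least $1/(4K)$. This quantity is initially at most $K$, so there are at most $4K^2$ updates. The total number of queries is at most $(4K^2+1)(L^2+1)$. ∎

### B. Amortized Complexity and Better Boosting

A protocol that solves $q$ instances correctly with probability $3/4$ makes its first error on a typical instance with probability $O(1/q)$. As $q$ grows, this error disappears while the information revealed per instance stays bounded. The next theorem turns this observation into a local cover.

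**Theorem 2.** Every Boolean matrix $M$ satisfies $\kappa(M)\le2^{24\mathsf A(M)+10}$.

*Proof:* See Appendix B. ∎

We can now prove the conjecture of [3].

**Theorem 3.** Every Boolean matrix $M$ satisfies
$$\mathsf D^{\rm EQ}(M)\le 2^{2^{O(\mathsf A(M)+1)}}.$$
Furthermore, the following are equivalent for every family $\mathcal P$ of Boolean matrices.

1. $\mathcal P$ has better boosting.
2. $\mathsf A$ is bounded on $\mathcal P$.
3. $\kappa$ is bounded on $\mathcal P$.
4. $\mathsf D^{\rm EQ}$ is bounded on $\mathcal P$.

*Proof:* Theorems 1 and 2 give the inequality and the implications $2\Rightarrow3\Rightarrow4$. Since $\mathsf D^{\mathcal P}(P^q)\le q$ for $P\in\mathcal P$, we have $1\Rightarrow2$. Finally, if $\mathsf D^{\rm EQ}\le d$ on $\mathcal P$, then $\mathsf D^{\rm EQ}(G)\le d\,\mathsf D^{\mathcal P}(G)$ for every $G$, and (1) gives $4\Rightarrow1$. ∎

## V. Certificates of Logarithmic Length

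We now show that certificates cannot be converted into protocols with polynomial loss.

### A. The Function

Let $m\ge32$ be a power of two, and put $k=m^3+1$. Define a graph on the vertex set $[k]^2$ by joining $(i,j)$ to $(i,j+1)$ for $j<k$, and $(i,j)$ to $(j,i)$ for $i\ne j$. The graph is connected and has maximum degree 3. Its edge set $E$ has size $\Theta(k^2)$. We call the vertex $(b,b)$ *terminal* $b$.

Given $z\in\mathbb F_2^E$, sum $z$ over the edges at each vertex, and add 1 at the vertex $(1,1)$. A vertex where the result is 1 is a *defect* of $z$. The number of defects is always odd. For a vertex set $T$ of odd size, let $Z_T$ be the set of vectors with defect set $T$. Since the graph is connected, $Z_T$ is a coset of its cycle space. We write $Z_b$ when $T$ consists of terminal $b$ alone.

Let $J=\{-m/8,\ldots,m/8-1\}$. Alice holds a base point $x\in\mathbb Z_{2m}^E$ and offsets $\alpha_1,\ldots,\alpha_k\in J^E$. Bob holds a base point $y$ and offsets $\beta_1,\ldots,\beta_k$ of the same form. The inputs *match at* $b$ if
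$$(y+\beta_b)-(x+\alpha_b)\in mZ_b .\tag{4}$$
Let $F=1$ if the inputs match at some $b$, and $F=0$ otherwise. This is a total function on $n=\Theta(m^9\log m)$ bits per party.

### B. The Separation

**Theorem 4.** The function $F$ satisfies
$$\mathsf N^{\rm EQ}(F)=O(\log n),\qquad \mathsf N(\neg F)=O(\log n),\qquad \mathsf R(F)=\Omega(m/\log m)=\Omega(n^{1/10}).$$
Thus $\mathsf{NP}^{\rm EQ}\cap\mathsf{coNP}\not\subseteq\mathsf{BPP}$ for total functions. By (1), $\mathsf P^{\rm EQ}\ne\mathsf{NP}^{\rm EQ}\cap\mathsf{coNP}^{\rm EQ}$.

*Proof:* We give the certificates here. The lower bound is proved in Appendix C.

The map $z\mapsto mz$ is a homomorphism from $\mathbb F_2^E$ to $\mathbb Z_{2m}^E$. Hence (4) states that two cosets of a fixed subgroup are equal, one known to each party. A certificate for $F=1$ is the index $b$, and it is checked by one Equality query.

Define $z(x,y)\in\mathbb F_2^E$ by setting $z(x,y)_e=1$ exactly when the circular distance between $x_e$ and $y_e$ exceeds $m/2$. Suppose that the inputs match at $b$. Then $y-x=mz+\alpha_b-\beta_b$ for some $z\in Z_b$. Every coordinate of $\alpha_b-\beta_b$ has absolute value less than $m/4$, so $z(x,y)=z$. Therefore
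$$\text{a match at }b\text{ implies that terminal }b\text{ is the only defect of }z(x,y).\tag{5}$$

A certificate for $F=0$ names a defect $v$ of $z(x,y)$, which always exists, and lists the values $x_e,y_e$ on the at most three edges at $v$. If $v$ is terminal $b$, it also gives a bit position at which the names of the two cosets in (4) differ, together with the two bits. Each party checks its own part. The certificate has $O(\log n)$ bits, and by (5) it excludes every match. ∎

The lower bound has two stages. We first show that a cheap protocol for $F$ lets one party produce a short list that often contains the only defect. We then show that producing such a list is as hard as a gap-$\ell_\infty$ problem.

## VI. Discussions

### A. Zero-Error Information Complexity

Let $\mathsf{IC}_0(M)$ be the supremum, over input distributions, of the infimum of $I(x;\Pi\mid y)+I(y;\Pi\mid x)$ over finite protocols that never err on any input. Here $\Pi$ consists of the transcript and the public coins. Lemma 4 in Appendix B, applied with $T=\Pi$, gives $\kappa(M)\le2^{4\mathsf{IC}_0(M)+10}$.

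Conversely, Equality has a zero-error protocol with information cost $O(1)$ under every distribution [21]. Running it on each query and applying the chain rule gives $\mathsf{IC}_0(M)=O(\mathsf D^{\rm EQ}(M))$. Bounded zero-error information complexity is therefore equivalent to the four conditions of Theorem 3.

### B. Zero-Error Protocols with an Equality Oracle

Suppose that a randomized protocol never errs and makes at most $d$ Equality queries in expectation on every input. It stops within $2d$ queries with probability at least $1/2$. The argument for (2) then gives $\kappa(M)\le2\cdot8^{2d}$. By Theorem 1, the randomness can be removed at a cost that depends only on $d$. The analogous statement for bounded-error protocols is false [6], [8].

## VII. Conclusion

With an Equality oracle, two-sided certificates yield deterministic protocols at constant cost, even when the certificates are fractional. This characterizes the oracles with better boosting. At polylogarithmic cost, such certificates do not even yield efficient randomized protocols.

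The optimal dependence on $\kappa$ remains open. Theorem 1 gives an exponential upper bound on $\mathsf D^{\rm EQ}$, while (2) and Theorem 4 show that a bound of at least $\kappa^{\Omega(1)}$ is necessary.

## Appendix A: Proof of Lemma 2

By symmetry, assume $\sigma=1$. Put
$$d=16K^2,\qquad \varepsilon_*=\frac1{64K^3},\qquad \varepsilon=\frac{\varepsilon_*}{d+1},\qquad s=\varepsilon^{-d}.$$
Let $a_x$ be the indicator of the 1-rectangles meeting row $x$. Then $\langle a_x,b_y\rangle$ lies in $[1,K]$ if $M(x,y)=1$, and equals 0 otherwise. For a distribution $\nu$ on $X'$, define
$$a_\nu=\mathbb E_{x\sim\nu}a_x,\qquad \nu[y]=\Pr_{x\sim\nu}[M(x,y)=1],\qquad N(\nu)=\{y:\nu[y]>1/2\}.$$

For $0\le j\le d+1$, we say that $\nu$ has *level* $j$ if
$$\nu[y]\in[0,j\varepsilon]\cup[1-j\varepsilon,1]\ \text{ for all }y,\qquad\text{and}\qquad\|a_\nu\|^2\le K-\frac j{16K}.$$
Point masses have level 0. No distribution has level $d+1$, since the norm bound is then negative. A distribution of any level satisfies
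$$\langle a_\nu,b_y\rangle\ge\tfrac34\ \text{ for }y\in N(\nu),\qquad \langle a_\nu,b_y\rangle\le K\varepsilon_*\le\tfrac14\ \text{ for }y\notin N(\nu).\tag{6}$$

The following lemma adapts the averaging step of [11], [12].

**Lemma 3.** Let $j\le d$. Any family of more than $s$ distributions of level $j$ with distinct sets $N(\nu)$ has a subfamily whose mean has level $j+1$.

*Proof:* Say that a column $y$ *splits* a family if the fraction of members with $y\in N(\nu)$ lies strictly between $\varepsilon$ and $1-\varepsilon$. Start with the whole family and $c=0$. While some $y$ splits the current family, do the following.

- If $\langle c,b_y\rangle\le1/2$, keep the members with $y\in N(\nu)$ and put $g=b_y$.
- Otherwise keep the remaining members and put $g=-b_y$.

Then replace $c$ by $c+g/(4K)$.

By (6), every member kept satisfies $\langle g,a_\nu-c\rangle\ge1/4$ before the update. By Lemma 1, its squared distance to $c$ drops by at least $1/(16K)$. There are thus at most $d$ steps. The final family $\mathcal F$ has more than $\varepsilon^ds=1$ members and is split by no column. Its mean $\bar\nu$ therefore satisfies the first condition for level $j+1$.

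For distinct $\nu,\nu'\in\mathcal F$, (6) gives a column $y$ with $|\langle a_\nu-a_{\nu'},b_y\rangle|\ge1/2$. Hence $\|a_\nu-a_{\nu'}\|^2\ge1/(4K)$. Two independent uniform members of $\mathcal F$ are distinct with probability at least $1/2$, so
$$\|a_{\bar\nu}\|^2=\mathbb E\|a_\nu\|^2-\tfrac12\mathbb E\|a_\nu-a_{\nu'}\|^2\le K-\frac{j+1}{16K}.\qquad∎$$

### 1) Construction of the hierarchy

We build finite families $V_0,\ldots,V_d$, where the members of $V_j$ have level $j$ and distinct sets $N(\nu)$. The family $V_0$ contains one point mass for each distinct row pattern in $X'$.

Let $B_y$ be the set of rectangles meeting column $y$. For a set $S$ of rectangles, put $w_\nu(S)=\sum_{R\in S}w(R)a_\nu(R)$. Then $w_\nu(S)\le w(S)$, and $w_\nu$ has total mass at most $K$.

Given $V_j$, we assign *children* to its members, starting with none. The *residual* of a member $\nu$ is $N(\nu)$ with the sets $N(\cdot)$ of its children removed. Suppose that some column $y$ lies in the residuals of more than $s$ members. Apply Lemma 3 to these members, obtaining a subfamily $\mathcal F$ with mean $\bar\nu$, and put
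$$S=\{R:a_{\bar\nu}(R)\ge1/(4K)\}.$$
The average of $w_\nu(B_y\setminus S)$ over $\mathcal F$ is $w_{\bar\nu}(B_y\setminus S)\le w(B_y)/(4K)\le1/4$. By (6), some $\nu\in\mathcal F$ satisfies
$$w_\nu(B_y\cap S)\ge1/2.\tag{7}$$
Make $\bar\nu$ a child of this one member $\nu$. Since $y\in N(\bar\nu)$, the residual of $\nu$ shrinks.

Repeat this step until every column lies in at most $s$ residuals. Then form $V_{j+1}$ by keeping one representative among all children with the same set $N(\cdot)$, and replace each child by its representative. This changes no residual. The members of $V_d$ receive no children, since level $d+1$ is impossible.

### 2) The number of children

We show that no member receives more than $4K$ children. Suppose that $\nu$ does. Let $y_l$, $S_l$ and $\bar\nu_l$ be the column, the set and the mean used when its $l$th child was created.

For $i<l$, the column $y_l$ lies outside $N(\bar\nu_i)$, because it was still in the residual of $\nu$. By (6),
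$$w(B_{y_l}\cap S_i)\le4K\langle a_{\bar\nu_i},b_{y_l}\rangle\le4K^2\varepsilon_*=\frac1{16K}.$$
Together with (7), this gives, for $l\le4K+1$,
$$w_\nu\Big(S_l\setminus\bigcup_{i<l}S_i\Big)\ge\frac12-\frac{4K}{16K}=\frac14.$$
These $4K+1$ sets are disjoint, which contradicts the bound $K$ on the total mass of $w_\nu$.

### 3) The lists

The list of $x$ consists of its representative in $V_0$ and all descendants of that representative. It has at most $(4K)^{d+1}$ members. The list of $y$ consists of the members of $V_0,\ldots,V_d$ whose residual contains $y$. It has at most $(d+1)s$ members. Both bounds are $2^{O(K^2\log K)}$.

Every $\nu$ in the list of $y$ has $\nu[y]\ge1-\varepsilon_*$, which gives property 2.

If $M(x,y)=1$, then $y\in N(\nu)$ for the representative $\nu$ of $x$. Whenever $y\in N(\nu)$, either $y$ is in the residual of $\nu$, or $y\in N(\nu')$ for a child $\nu'$ of $\nu$. Descending at most $d$ times, we reach a member of both lists. This gives property 1. ∎

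## Appendix B: Proof of Theorem 2

**Lemma 4.** Let $I_0\ge0$. Suppose that for every full-support distribution $\mu$ on $X\times Y$ and every $\theta>0$, there exist a finitely valued random variable $T$ jointly distributed with $(x,y)\sim\mu$, a set $\mathcal G$ of its values, and bits $o(t)$, such that

1. $\Pr[T=t\mid x,y]=f_t(x)g_t(y)$ for nonnegative functions $f_t,g_t$;
2. $I(x;T\mid y)+I(y;T\mid x)\le I_0$;
3. $\Pr[T\in\mathcal G]\ge3/4$ and $\Pr[T\in\mathcal G,\ M(x,y)\ne o(T)]\le\theta$.

Then $\kappa(M)\le2^{4I_0+10}$.

*Proof:* Fix $\mu$, and let $\mu_*$ be its smallest probability. Put $\eta=\mu_*/8$ and $\theta=\mu_*\eta^2/8$. For each $t$ of positive probability, let $\hat f_t,\hat g_t$ be $f_t,g_t$ rescaled to have maximum 1. The posterior distribution of $(x,y)$ given $t$ is $\mu\hat f_t\hat g_t/c_t$, where $\mu_*\le c_t\le1$. Define the rectangle
$$R_t=\{x:\hat f_t(x)\ge\eta\}\times\{y:\hat g_t(y)\ge\eta\}.$$
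The posterior mass outside $R_t$ is at most $\eta/\mu_*=1/8$. Each entry inside $R_t$ has posterior mass at least $\mu_*\eta^2$. If $R_t$ is not monochromatic, it contains an entry different from $o(t)$. By condition 3, the probability that $T\in\mathcal G$ and $R_T$ is not monochromatic is therefore at most $1/8$.

Consider the ratios
$$r_1=\frac{\Pr[T\mid x,y]}{\Pr[T\mid y]},\qquad r_2=\frac{\Pr[T\mid x,y]}{\Pr[T\mid x]}.$$
Condition 2 says that $\mathbb E[\log r_1+\log r_2]\le I_0$. The negative part of each logarithm has expectation at most 1, since $r\log(1/r)\le1$. By Markov's inequality applied to the positive parts, both ratios are at most $\Lambda=2^{4(I_0+2)}$ except with probability $1/4$.

Consequently, with probability at least $\frac34-\frac18-\frac18-\frac14=\frac14$,
$$R_T\text{ is monochromatic},\qquad(x,y)\in R_T,\qquad r_1,r_2\le\Lambda.\tag{8}$$

For each $t$ with $R_t$ monochromatic and each $u\in(0,1]$, give weight $du$ to the rectangle
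$$\{(x,y)\in R_t:\ \Pr[t\mid x]\ge u,\ \Pr[t\mid y]\ge u\},$$
discarding empty rectangles. A row $x$ meets weight at most $\sum_t\Pr[t\mid x]=1$, and likewise for columns. The weight on an entry $(x,y)$ is the sum of $\min\{\Pr[t\mid x],\Pr[t\mid y]\}$ over those $t$ for which $R_t$ is monochromatic and contains the entry. By (8), its average under $\mu$ is at least $1/(4\Lambda)$.

The weightings of load at most 1 form a compact convex set, so the same conclusion holds for every $\mu$ by continuity. By the minimax theorem, a single weighting of load at most 1 puts weight at least $1/(4\Lambda)$ on every entry. Multiplying it by $4\Lambda$ proves the lemma. ∎

We now prove Theorem 2. Fix a full-support $\mu$, and let $(x_i,y_i)$, $i\le q$, be independent samples from it. Fixing the coins of an optimal protocol for $M^q$ gives a deterministic protocol of cost $C=\mathsf R(M^q)$ with error at most $1/4$ on these inputs. Let $\Pi$ be its transcript.

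Let $D_i$ consist of an independent fair coin and, according to that coin, either $x_i$ or $y_i$. Put
$$W_i=(x_{<i},y_{<i},D_{>i}),\qquad T_i=(\Pi,W_i).$$
The variable $W_i$ is independent of $(x_i,y_i)$. Given $W_i$, Alice's inputs outside coordinate $i$ are independent of Bob's. Since transcripts are rectangles, $T_i$ satisfies condition 1 with respect to $(x_i,y_i)$.

By the chain rule,
$$\begin{aligned}C&\ge I(x_{\le q},y_{\le q};\Pi\mid D_{\le q})=\sum_iI(x_i,y_i;\Pi\mid D_i,W_i)\\&=\frac12\sum_i\big[I(x_i;T_i\mid y_i)+I(y_i;T_i\mid x_i)\big].\end{aligned}$$
The bracket therefore exceeds $6C/q$ for at most $q/3$ indices.

The variable $T_i$ determines whether the first $i-1$ answers are correct. Let $\mathcal G_i$ be the set of its values for which they are, and let $o(T_i)$ be the $i$th answer. Then $\Pr[T_i\in\mathcal G_i]\ge3/4$. The events that the first error occurs at $i$ are disjoint and have total probability at most $1/4$. At most $q/4$ of them have probability above $1/q$.

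Some index thus satisfies all three conditions with $I_0=6C/q$ and $\theta=1/q$. Let $q\to\infty$ along a sequence on which $C/q\to\mathsf A(M)$. Lemma 4 then applies with every $I_0>6\mathsf A(M)$, which proves the theorem. ∎

## Appendix C: Proof of the Lower Bound in Theorem 4

### 1) The hard distributions

Choose a terminal $a$ uniformly, and then choose $z\in Z_a$ uniformly. Choose $x\in\mathbb Z_{2m}^E$ and $\xi\in\{-1,1\}^E$ uniformly and independently, and put
$$y=x+mz+\xi.$$
Call this distribution $\mathcal D$. The pair $(x,y)$ determines $a$, $\xi$ and $z=z(x,y)$. Moreover, $\xi$ is independent of $(y,a)$.

Put $r=m/8-2$ and $\rho=2/(2r+1)$. Let $P$ be uniform on $\{-r,\ldots,r\}^E$. Let $Q$ be the distribution of $s-\xi'$, where $s\sim P$ and $\xi'$ is an independent uniform sign vector. Both are supported in $J^E$. We extend $\mathcal D$ to full inputs in two ways.

- Under $\mu_0$, all offsets $\alpha_b\sim P$ and $\beta_b\sim Q$ are drawn independently.
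- Under $\mu_1$, we do the same and then replace $\beta_a$ by $\alpha_a-\xi$.

Under $\mu_1$, the inputs always match at $a$. Under $\mu_0$, a match is possible only at $a$ by (5), and it requires $\alpha_a=\beta_a+\xi$. This has probability at most $(2r+1)^{-|E|}<0.01$.

Reduce the error of an optimal protocol for $F$ to $0.01$ and fix its coins. We obtain a deterministic protocol of cost $C=O(\mathsf R(F))$ whose acceptance probabilities under $\mu_0$ and $\mu_1$ differ by at least $0.9$. If $\rho C>0.01$, then $C=\Omega(m)$ and we are done. We therefore assume $\rho C\le0.01$.

### 2) From detection to a short list

**Lemma 5.** There is a private-coin protocol of cost $C$ on inputs $(x,y)$ after which a fixed party holds a list $\mathcal L$ of at most $250C$ terminals, such that $\Pr_{\mathcal D}[a\in\mathcal L]\ge0.1$.

*Proof:* The parties privately draw their offsets as in $\mu_0$ and run the deterministic protocol. Its transcript $\tau$ is a rectangle.

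Let $p_\tau(x)$ be the probability, over Alice's offsets, that her input lies in her side of $\tau$. Let $\varphi_b$ be the density of $\alpha_b$ with respect to $P$, conditioned on this event. Define $q_\tau(y)$ and $\psi_b$ in the same way for Bob, with respect to $Q$. Put
$$\Delta_b^{A}=\mathbb E_{s\sim P}(1-\varphi_b(s))_+,\qquad\Delta_b^{B}=\mathbb E_{t\sim Q}(1-\psi_b(t))_+.$$
These are the total variation distances between the posterior and the prior of the $b$th offsets. Alice can compute $\Delta_b^A$ from $(\tau,x)$, and Bob can compute $\Delta_b^B$ from $(\tau,y)$.

We have $\mu_0(\tau\mid x,y)=p_\tau(x)q_\tau(y)$. Whenever this is positive,
$$\frac{\mu_1(\tau\mid x,y)}{\mu_0(\tau\mid x,y)}=\mathbb E_{s\sim P}\big[\varphi_a(s)\psi_a(s-\xi)\big].$$
The two distributions have the same marginal on $(x,y)$, and their laws of $(x,y,\tau)$ are at total variation distance at least $0.9$. Also $1-uv\le(1-u)_++(1-v)_+$ for $u,v\ge0$. With outer expectations taken under $\mu_0$, it follows that
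$$0.9\le\mathbb E\,\Delta_a^A+\mathbb E\,\mathbb E_{s\sim P}\big(1-\psi_a(s-\xi)\big)_+.\tag{9}$$

We compare the last term with $\mathbb E\,\Delta_a^B$. Condition on $(\tau,y,a)$, which fixes $\psi_a$. Let $\lambda$ be the conditional distribution of $\xi$, and let $U$ be the uniform distribution on sign vectors. Let $Q_\lambda$ be the distribution of $s-\xi$ for independent $s\sim P$ and $\xi\sim\lambda$, so that $Q_U=Q$.

In each coordinate, the channel $\xi_e\mapsto s_e-\xi_e$ can be simulated as follows. With probability $1-\rho$, output a uniform element of $\{-r+1,\ldots,r-1\}$ without reading $\xi_e$. Otherwise, read $\xi_e$ and output a uniform element of $\{-\xi_er,\,-\xi_e(r+1)\}$. Let $S$ be the random set of coordinates that are read. By data processing, and because conditioning reduces entropy,
$$D(Q_\lambda\|Q)\le\mathbb E_S\big[|S|-H_\lambda(\xi_S)\big]\le\rho\sum_e\big(1-H_\lambda(\xi_e\mid\xi_{<e})\big)=\rho\,D(\lambda\|U).$$
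Furthermore, $\mathbb E\,D(\lambda\|U)=I(\xi;\tau\mid y,a)\le C$. By the inequalities of Pinsker and Jensen, the expected total variation distance between $Q_\lambda$ and $Q$ is at most $\sqrt{\rho C}\le0.1$. Since $(1-\psi_a)_+$ takes values in $[0,1]$, (9) gives
$$\mathbb E\,\Delta_a^A+\mathbb E\,\Delta_a^B\ge0.8.$$

Assume that $\mathbb E\,\Delta_a^A\ge0.4$; the other case is identical with Bob in place of Alice. Let $\mathcal L=\{b:\Delta_b^A\ge0.2\}$. Then $\Pr[a\in\mathcal L]\ge0.2$.

Alice's offsets are independent under the prior, and their joint posterior has divergence $\log(1/p_\tau(x))$ from the prior. Pinsker's inequality and the superadditivity of divergence give
$$\mathbb E\sum_b(\Delta_b^A)^2\le\mathbb E\log\frac1{p_\tau(x)}\le H(\tau\mid x,y)\le C.$$
Hence $\mathbb E|\mathcal L|\le25C$, and $|\mathcal L|>250C$ with probability at most $0.1$. Replacing such lists by the empty list proves the lemma. ∎

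### 3) A gap problem

Let $p=(k-1)/2$. Alice holds $u\in\{0,2,\ldots,m-2\}^p$, and Bob holds $v\in\{1,3,\ldots,m-1\}^p$. The input is *near* if $|u_l-v_l|=1$ for all $l$. It is *far* if one coordinate has $(u_l,v_l)=(0,m-1)$ and all others have $|u_l-v_l|=1$.

The next lemma is a variant of the gap-$\ell_\infty$ bound of [13]. We repeat the argument because we need this exact promise.

**Lemma 6.** Distinguishing near inputs from far inputs with error $1/4$ requires $\Omega(p/m^2)$ bits.

*Proof:* Let $h$ be the Hellinger metric, $h^2(P_0,P_1)=1-\sum_t\sqrt{P_0(t)P_1(t)}$. We use three standard facts, all found in [13].

- The mutual information between a uniform bit $B$ and a sample from $P_B$ is at least $h^2(P_0,P_1)$.
- The value $h^2$ is at least half the square of the total variation distance.
- The transcript distributions of a protocol satisfy $h^2(\Pi_{u,v},\Pi_{u,v'})\le2h^2(\Pi_{u,v},\Pi_{u',v'})$.

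We include the public coins in the transcript $\Pi$. The third fact remains true by averaging over them.

For $0\le j\le m-2$, let $e_j$ be the input pair whose two entries are $j$ and $j+1$. Independently for each $l$, choose $D_l$ uniformly from $\{1,\ldots,m-2\}$, and let $(u_l,v_l)$ be $e_{D_l-1}$ or $e_{D_l}$ with equal probability. Given $D=(D_l)_l$, the coordinates are independent, and in each coordinate one party's entry is fixed. The cost of the protocol is at least
$$I(u,v;\Pi\mid D)\ge\sum_lI(u_l,v_l;\Pi\mid D).$$

Fix $l$ and all $D_{l'}$ with $l'\ne l$. The parties can sample the other coordinates privately, which gives a protocol on coordinate $l$ alone. By the first fact, the triangle and Cauchy–Schwarz inequalities, and the third fact, the conditional information about coordinate $l$ is at least
$$\frac1{m-2}\sum_{j=1}^{m-2}h^2(\Pi_{e_{j-1}},\Pi_{e_j})\ge\frac{h^2(\Pi_{0,1},\Pi_{m-2,m-1})}{m^2}\ge\frac{h^2(\Pi_{0,1},\Pi_{0,m-1})}{2m^2}.$$
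The pair $(0,1)$ gives a near input and $(0,m-1)$ gives a far input. The last two distributions are therefore at total variation distance at least $1/2$, and the last expression is at least $1/(16m^2)$. Summing over $l$ proves the lemma. ∎

### 4) The reduction

We solve the gap problem with the protocol of Lemma 5, using the symmetrization idea of [16].

Distinct terminals $i,j$ are joined by the path that follows row $i$ from $(i,i)$ to $(i,j)$, crosses to $(j,i)$, and follows row $j$ to $(j,j)$. Disjoint pairs of terminals give disjoint paths.

With public coins, the parties choose a uniform ordering $(a,i_1,j_1,\ldots,i_p,j_p)$ of the terminals. They then choose $z^0\in Z_a$, $s\in\mathbb Z_{2m}^E$ and $\sigma\in\{-1,1\}^E$ uniformly and independently. For each edge $e$ on the path from $i_l$ to $j_l$, they set
$$x_e=s_e+\sigma_eu_l,\qquad y_e=s_e+\sigma_ev_l+mz^0_e.$$
On all remaining edges, they use the same formulas with $(0,1)$ in place of $(u_l,v_l)$.

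They run the protocol of Lemma 5 on $(x,y)$ and compute the score
$$\mathbf 1[a\in\mathcal L]-\mathbf 1[\mathcal L\text{ contains a defect of }z(x,y)\text{ other than }a].$$
To do so, the holder of $\mathcal L$ sends each listed terminal together with the values of the holder's base point on the edges at that terminal. This takes $O(C\log m)$ bits.

On a near input, $y=x+mz^0+\xi$, where $x$ and the sign vector $\xi$ are uniform and independent of each other and of $(a,z^0)$. Thus $(a,x,y)$ has distribution $\mathcal D$, and $a$ is the only defect. The expected score is at least $0.1$.

On a far input with exceptional coordinate $l$, we have $\sigma_e(m-1)\equiv m-\sigma_e\pmod{2m}$. Hence $y=x+mz+\xi$, where $z$ is $z^0$ plus the indicator of the $l$th path. Given the ordering, $z$ is uniform on $Z_T$ for $T=\{a,i_l,j_l\}$, and $x$ and $\xi$ are again uniform and independent of each other and of $z$. The conditional distribution of $(x,y)$, and so of $\mathcal L$, depends on the ordering only through $T$. Given $T$, each of $a$ and $i_l$ is uniform in $T$. Therefore $\Pr[a\in\mathcal L]=\Pr[i_l\in\mathcal L]$. Since $i_l$ is a defect other than $a$, the expected score is at most 0.

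A constant number of independent repetitions distinguishes the two cases with error $1/4$. By Lemma 6,
$$C\log m=\Omega(p/m^2)=\Omega(m).$$
Hence $\mathsf R(F)=\Omega(m/\log m)$, which completes the proof of Theorem 4. ∎
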